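# Random Multidimensional Knapsacks with a Growing Number of Constraints: A Fixed-Price Algorithm and Its Optimal Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The random knapsack problem with $n$ items and $m$ constraints can be solved in polynomial time when $m$ is fixed. For growing $m$, the known algorithms are superpolynomial, and it has been open whether this is unavoidable. We determine the time needed to come within $(m\log n)^{O(1)}/n$ of the optimum, the accuracy promised by integrality gap bounds. For $m\le e^{\sqrt{\ln n}}$, we reach this accuracy in time $n^{O(1)}\exp(O(m\log n/\log(m\log n)))$. We then prove that the exponent is optimal up to a constant factor, provided that worst-case lattice problems with polynomial approximation factors require exponential time. The lower bound holds for every algorithm and also applies to exact optimization. Under this assumption, the stated accuracy is attainable in polynomial time when $m=O(\log\log n)$, and is not when $m/\log\log n\to\infty$. The analysis rests on a resource price that is fixed in advance from the large-population limit.

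**Index Terms.** Multidimensional knapsack, resource allocation, average-case complexity, lattices, asymptotic analysis.

## I. Introduction

Lueker [2] showed that a random knapsack problem with $n$ items has an integrality gap of order at most $\log^2 n/n$. Goldberg and Marchetti-Spaccamela [3], and later Beier and Vöcking [5], turned the smallness of this gap into fast exact algorithms. Dyer and Frieze [4] extended the theory to any fixed number $m$ of constraints. Dey, Dubey and Molinaro [6] proved that branch-and-bound is then polynomial with good probability. Gap bounds polynomial in $m$, with trees of size $n^{\mathrm{poly}(m)}$, were obtained for Gaussian data in [7] and for centered log-concave and discrete data in [8]. A recent extension to two-stage programs [9] again fixes the number of constraints per scenario.

None of these running times is polynomial for an unbounded $m$. Moreover, the gap bounds are existential: Borst, Dadush and Mikulincer [8] note that they know no efficient way to compute the rounding on which their bounds rely. The following question therefore remains. *For which $m$ can one efficiently find a solution as good as the gap bounds promise?* We know of no earlier lower bound for these models that holds against all algorithms.

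We answer this question for the uniform model of [4], using an idea of Ksairi, Bianchi, Ciblat and Hachem [1]. Their optimal OFDMA allocation is binary except at a pivot-user. They replace the instance-dependent pivot by one computed beforehand from the limit of infinitely many users. A good knapsack solution is likewise binary with respect to a price vector, except on a small set of pivot items. We use the limiting price to choose coordinates in which the pivots can be identified *without reading the trailing digits of the weights*. Those digits remain random, and we show that they can carry an arbitrary random instance of a lattice problem. The same description of the pivots leads to a matching algorithm.

The other ingredients have a long history. Our list merging descends from differencing [10], [11] and from generalized birthday algorithms [12], [13]. Generating long lists from few numbers is Lyubashevsky's idea [14]. Worst-case hardness of random modular equations is due to Ajtai [15] and was sharpened in [16], [17]. The closest lower bounds concern $k$-SUM [18], and perceptrons and number partitioning [19]. Those problems have no objective function that decides almost all of the variables.

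Section II gives the model and the results we quote. Section III presents the algorithm, and Section IV proves that its running time is optimal. Section V identifies the critical number of constraints. The proofs are collected in the appendices.

## II. System Model and Previous Results

### A. System Model

Item $j$ has profit $c_j$ and weight vector $a_j\in\mathbb R^m$. All entries are independent and uniform on $[0,1]$. We fix a rational $\beta\in(1/4,1/2)$ and write $\mathbf 1$ for the all-ones vector.

**Problem 1.** Maximize $c\cdot x$ over $x\in\{0,1\}^n$ subject to
$$s(x):=\beta n\mathbf 1-\sum_jx_ja_j\ge0 .$$

Let OPT be the optimal value. A vector $x$ *has error $E$* if it is feasible and $c\cdot x\ge \mathrm{OPT}-E$. Throughout,
$$\Lambda=m\lceil\ln n\rceil\le n^{1/1000},$$
and $n$ is large. The abbreviation "whp" means with probability $1-o(1)$, uniformly in $m$. Constants $C$ depend only on $\beta$ unless stated otherwise.

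Algorithms are randomized and receive $n$ binary digits of each number. We describe our procedures on real numbers. They solve rational linear programs, form rational linear combinations, and locate continuously distributed variables in grids. Working with $O(n)$ digits changes their outcome with probability $o(1)$.

### B. Binary Structure of Good Solutions

For a price vector $u\ge0$, put $r_j=c_j-u\cdot a_j$ and $D(u)=\beta n\|u\|_1+\sum_jr_j^+$. By weak duality, $D(u)$ bounds the linear relaxation from above. Every $x\in\{0,1\}^n$ satisfies the classical identity
$$D(u)-c\cdot x=\sum_{j:\ x_j\ne 1[r_j>0]}|r_j|+u\cdot s(x).\tag{1}$$
If $x$ is feasible and the left side is small, then $x$ follows the sign of $r_j$ except where $|r_j|$ is small. It also nearly exhausts every priced resource.

### C. Lattice Problems

In $\mathrm{SIVP}_\gamma$ one is given an arbitrary $d$-dimensional lattice. The task is to find $d$ independent lattice vectors whose largest length is within a factor $\gamma$ of the least possible. In $\mathrm{SIS}_{q,K,B}$ one is given a uniform matrix $W\in\mathbb Z_q^{d\times K}$. The task is to find a nonzero integer vector $z$ with $Wz\equiv0\pmod q$ and $\|z\|_2\le B$.

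**Proposition 1 ([16]; [17, Prop. 5.7]).** *Let $K,B,q$ be polynomially bounded in $d$, with $q$ prime and $q\ge B\cdot\omega(\sqrt{d\log d})$. For some $\gamma=B\cdot\tilde O(\sqrt d)$, there is a randomized polynomial-time reduction from $\mathrm{SIVP}_\gamma$ in dimension $d$ to solving $\mathrm{SIS}_{q,K,B}$ in dimension $d$ with non-negligible probability.*

Our lower bound uses the exponential hardness assumption that also underlies [18].

**Assumption 1.** *For each $\alpha$ there is $\kappa_\alpha>0$ such that no randomized algorithm solves $\mathrm{SIVP}_{d^\alpha}$ in time $2^{\kappa_\alpha d}$ times a polynomial in the input length.*

## III. Fixed-Price Allocation Algorithm

### A. Motivation and Main Idea

If $u\ge0$ and $\|u\|_1\le1$, the mean consumption of an item under the threshold rule is
$$\mathbb E\big[a\,1[c>u\cdot a]\big]=\tfrac12\mathbf 1-Vu,\qquad V=\tfrac1{12}I+\tfrac14\mathbf 1\mathbf 1^{\!\top}.\tag{2}$$
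It equals $\beta\mathbf 1$ at the *fixed price*
$$u^*=\frac\theta m\mathbf 1,\qquad \theta=\frac{2-4\beta}{1+1/(3m)} .$$
Note that $\theta$ stays away from $0$ and $1$.

Let $\delta$ be the power of two in $(n^{-3/4}/2,\,n^{-3/4}]$, and cut $[0,1]^m$ into cubes of side $\delta$. Write $a_j=\bar a_j+f_j$, where $\bar a_j$ is the center of the cube containing $a_j$. We charge the fine part $f_j$ at the fixed price and set
$$h_j=c_j-u^*\cdot f_j .$$
Let $\bar c_j$ be $h_j$ rounded down to a multiple of $\delta^2$. We call $(\bar c_j,\bar a_j)$ the *coarse item*. For every $u$,
$$(c_j-u\cdot a_j)-(\bar c_j-u\cdot\bar a_j)=(h_j-\bar c_j)-(u-u^*)\cdot f_j .\tag{3}$$
The fine part thus enters only through the small vector $u-u^*$. This lets the coarse items determine reduced profits to accuracy $1/n$, although they determine weights only to accuracy $n^{-3/4}$.

Call item $j$ *regular* if $\delta\le\bar c_j\le1-2\delta$. An irregular item has $c_j<2\delta$ or $c_j>1-3\delta$. The change of variables from $(c_j,a_j)$ to $(h_j,a_j)$ has unit Jacobian, and $|u^*\cdot f_j|\le\delta/2$. Hence:

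**Remark 1.** Given all pairs $(h_j,\bar a_j)$, the vectors $f_j$ are independent. For a regular item, $f_j$ is uniform on $[-\delta/2,\delta/2)^m$.

### B. Detailed Description

We use the following parameters, which we have not tried to optimize:
$$L=\lceil\log_2\Lambda\rceil,\qquad M=\Lambda^{19},\qquad k=\Lambda^{21},\qquad w=2^Lk,$$
$$R=\big\lceil\max(n^{2/L},\Lambda^4)\big\rceil,\qquad \sigma_\lambda=R^{-\lambda},\qquad N=\Lambda^6(4kR)^m .$$

*1) Threshold allocation.* Consider the linear relaxation of Problem 1 for the coarse items, with capacities reduced to $\beta n-w/2$. Its dual minimizes
$$F(u)=(\beta n-w/2)\|u\|_1+\sum_j(\bar c_j-u\cdot\bar a_j)^+,\qquad u\ge0 .$$
Let $\bar u$ be the lexicographically smallest minimizer. From now on,
$$r_j=c_j-\bar u\cdot a_j,\qquad \bar r_j=\bar c_j-\bar u\cdot\bar a_j,\qquad Z=\{j:\bar r_j<0\}.$$
All primal optima vanish on $Z$. Choose an optimal vertex by a rule that reads only the coarse items outside $Z$. Round its at most $m$ fractional coordinates down, and call the result $\bar x$.

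The next proposition is proved in Appendix A.

**Proposition 2.** *Fix $H$ with $\Lambda^2\le H\le n^{1/5}$. The following statements hold whp.*

1. *$\|\bar u-u^*\|_2\le n^{-2/5}$. Consequently $\bar u_i\ge\theta/(2m)$ for all $i$, $\|\bar u\|_1\le(1+\theta)/2$, and $|r_j-\bar r_j|\le1/n$ for all $j$.*
2. *At most $20H$ items have $|\bar r_j|\le H/n$, and they are all regular.*
3. *At least $H/4$ items have $-H/n\le r_j\le-2/n$.*
4. *$\|s(\bar x)-\frac w2\mathbf 1\|_\infty\le m+1$.*

*2) Filling the remaining capacity.* Call item $j$ *spare* if $-8\Lambda^{41}/n\le r_j\le-2/n$. We add $w$ spare items to $\bar x$ as follows.

**List-merging algorithm**

1. Set $e=s(\bar x)-\big(\frac w2+\frac3{2n}\big)\mathbf 1$.
2. Distribute the first $wM$ spare items among the $2^L$ leaves of a binary tree. Each leaf receives $k$ blocks of $M$ items.
3. At each leaf, generate $N$ vectors independently. To generate one, choose a uniform item from each block, sum the vectors $a_j-\frac12\mathbf 1$, and add noise uniform on $[-n^{-2},n^{-2}]^m$. At the first leaf, also subtract $e$.
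4. For $\lambda=1,\dots,L$, merge sibling lists. Use the cubic cells of side $\sigma_\lambda$ centered on $\sigma_\lambda\mathbb Z^m$. For each center $z$, take a uniformly random maximum matching between the first list's vectors in cell $z$ and the second list's vectors in cell $-z$. The sums of the matched pairs form the parent list.
5. Take any vector of the root list, and add to $\bar x$ the $w$ items from which it was built.

If a step cannot be carried out, the algorithm returns $x=0$.

### C. Performance and Complexity Analysis

The following result is unconditional. Its proof is in Appendix B.

**Theorem 1.** *The algorithm runs in time*
$$n^{O(1)}\exp\Big(O\Big(\frac{\Lambda}{\ln\Lambda}+m\ln\Lambda\Big)\Big).$$
*Whp its output satisfies $s(x)\in[1/n,2/n]^m$ and $D(\bar u)-c\cdot x\le\Lambda^{64}/n$.*

**Comments**

1. The price $\bar u$ certifies the accuracy of the output.
2. The integrality gap is at most $\Lambda^{64}/n$ whp. For this model, the bound of [4] depends exponentially on $m$; see the discussion in [7].

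## IV. Asymptotic Optimality of the Running Time

### A. Main Tool: Writing a Matrix on the Pivots

Suppose that a solver attains error $G/n$. We will see from (1) that the coarse items dictate its decisions outside the *pivot set*
$$\mathcal P=\{j:|\bar r_j|\le3G/n\},$$
and that it must fill every resource almost exactly. By Remark 1, we may overwrite the fine parts of the pivots without changing the law of the instance. If the profits are adjusted at the fixed price, the pivot set does not change either.

**Theorem 2.** *Let $G$ be an integer with $\Lambda^{64}\le G\le n^{1/10}/m$, and put $K=60G+1$. Let $q\ge2$ and $t\ge1$ be integers with $q^t\le n^{1/8}$. Suppose that a solver attains error $G/n$ on Problem 1 with probability $\varepsilon$.*

*Then the following task can be performed with probability at least $\varepsilon-o(1)$, using one call to the solver and $n^{O(1)}$ further operations. Given a uniform $W\in\mathbb Z_q^{mt\times K}$, find a nonzero $y\in\{0,1\}^K$ and an integer vector $v$ such that*
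$$Wy\equiv v\pmod q,\qquad\|v\|_\infty\le K+1 .$$

This theorem is also unconditional. It is proved in Appendix C.

### B. Lower Bound for All Algorithms

Call $m(n)$ *admissible* if it is nondecreasing, computable in time $n^{O(1)}$, and satisfies $m(n+1)\le2m(n)$.

**Theorem 3.** *Fix an integer $p\ge64$ and $\varepsilon>0$. Let $m\le n^{1/(20(p+2))}$ be admissible.*

1. *Under Assumption 1, there are $\kappa,C>0$, depending on $p$ and $\beta$, with the following property. If $m\ge C\ln\ln n$, no algorithm running in time $\exp(\kappa\Lambda/\ln\Lambda)$ attains error $\Lambda^p/n$ with probability $\varepsilon$ for all large $n$.*
2. *If $m\ge n^{\eta}$ for some $\eta>0$, a polynomial-time algorithm with this guarantee would solve $\mathrm{SIVP}_{d^{2p+2}}$ in polynomial time.*

The proof is in Appendix D.

**Comments**

1. An optimal solution has error zero, so Theorem 3 applies to exact algorithms.
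2. It also applies to exact algorithms for rounded data. Round the weights up and the profits down to at least $3\log_2n$ digits. The solution of Theorem 1 stays feasible, because its slacks are at least $1/n$. An optimum of the rounded instance therefore has error $\Lambda^{65}/n$ whp.
3. The fixed price is what keeps the pivot set small. If profits were held constant, overwriting $f_j$ would move $r_j$ by about $\delta$, and a power of $n$ items would be undecided. The modulus $q$ would have to be a power of $n$, and the embedded dimension would drop to $O(m)$.

## V. The Critical Number of Constraints

If $m\le e^{\sqrt{\ln n}}$, then $m\ln\Lambda=O(\Lambda/\ln\Lambda)$, so the exponents in Theorems 1 and 3 agree. Moreover,
$$\frac{\Lambda}{\ln\Lambda}\sim\frac{m}{\ln m+\ln\ln n}\,\ln n .$$
This gives the announced answer.

**Corollary 1.** *Fix an integer $p\ge64$, and let $m\le e^{\sqrt{\ln n}}$ be admissible.*

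1. *If $m=O(\log\log n)$, error $(m\lceil\ln n\rceil)^p/n$ is attained whp in polynomial time.*
2. *If $m/\log\log n\to\infty$ and Assumption 1 holds, the time needed to attain this error with any fixed positive probability is*
$$\exp\Big(\Theta\Big(\frac{m\log n}{\log(m\log n)}\Big)\Big).$$
*In particular, Problem 1 then has no polynomial-time exact algorithm.*

## VI. Conclusions

A price fixed from the large-population limit separates a random knapsack into two parts. Its leading digits determine a threshold rule, and its trailing digits pose a lattice-type problem on a few pivots. This yields matching upper and conditional lower bounds for reaching the accuracy of the gap theorems, with a transition at $m$ of order $\log\log n$.

The results are asymptotic, and the exponent $64$ has no practical significance. They do not decide whether *exact* optimization is polynomial when $m$ is unbounded but $O(\log\log n)$.

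## Appendix A: Proof of Proposition 2

*Statement 1.* Let $\rho=n^{-2/5}$ and $\|u-u^*\|_2\le\rho$. Then $u_i\ge\theta/(2m)$ and $\|u\|_1\le(1+\theta)/2$. For every possible value of an item,
$$|(c-u\cdot a)-(\bar c-u\cdot\bar a)|\le\delta^2+\delta\sqrt m\,\rho\le1/n\tag{4}$$
by (3). It remains to show that $\bar u$ lies in this ball.

A subgradient of $F$ at $u$ is
$$g(u)=(\beta n-w/2)\mathbf 1-\sum_j\bar a_j1[\bar c_j>u\cdot\bar a_j].$$
As $i,\tau,u$ vary, the sets $\{\bar a_i>\tau,\ \bar c>u\cdot\bar a\}$ cut out $e^{O(\Lambda)}$ subsets of any $2n$ points. By the Vapnik–Chervonenkis inequality [20], whp all their empirical frequencies are within $C\sqrt{\Lambda/n}$ of their probabilities. Integrating over $\tau\in[0,1]$ gives the same bound for each coordinate of $g(u)/n$.

By (4), replacing a coarse item by the true one changes each coordinate of the expectation by at most $\delta+2/n$. Thus (2) gives, uniformly on the ball,
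$$\|g(u)/n-V(u-u^*)\|_\infty\le C\sqrt{\Lambda/n}.$$
On its boundary,
$$g(u)\cdot(u-u^*)/n\ge\rho^2/12-C\rho\sqrt{m\Lambda/n}>0 .$$
By convexity, no minimizer of $F$ lies outside the ball.

*Statements 2 and 3.* Round each coordinate of $\bar u$ down to a multiple of $1/(mn)$. The resulting vector $u'$ changes each reduced profit by at most $1/n$. It belongs to a deterministic set of at most $e^{2\Lambda}$ vectors, each with $u'_i\ge\theta/(3m)$ and $\|u'\|_1\le1$. Fix one such vector.

The number of items with $|c_j-u'\cdot a_j|\le(H+2)/n$ is binomial with mean at most $3H$. It exceeds $20H$ with probability at most $2^{-20H}$.

Since $\mathbb P(u'\cdot a<H/n)\le3mH/(\theta n)=o(1)$, the number of items with $c_j-u'\cdot a_j\in[-(H-1)/n,-3/n]$ has mean at least $H/2$. It is below $H/4$ with probability at most $e^{-H/16}$. As $H\ge\Lambda^2$, a union bound over $u'$ proves both counting claims.

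An item with $|\bar r_j|\le H/n$ has $c_j\le\|\bar u\|_1+(H+1)/n<1-3\delta$. If it is irregular, then $c_j<2\delta$, so $\bar u\cdot a_j\le3\delta$ and $a_{1j}\le6m\delta/\theta$. The expected number of items with $c_j<2\delta$ and $a_{1j}\le6m\delta/\theta$ is $O(mn\delta^2)=o(1)$.

*Statement 4.* All prices are positive, so the coarse optimum exhausts every capacity. Hence
$$(\beta n-w/2)\mathbf 1-\sum_j\bar x_j\bar a_j\in[0,m]^m .$$
It suffices to show that $\|\sum_j\bar x_jf_j\|_\infty\le1$ whp. The vector $\bar x$ depends only on coarse items. By Remark 1, the sum over regular items has expected squared norm at most $mn\delta^2=o(1)$. The sum over irregular items has expected sup norm at most $5n\delta^2=o(1)$. ∎

## Appendix B: Proof of Theorem 1

The algorithm solves $O(m)$ rational linear programs and sorts $O(\Lambda)$ lists of length at most $N$. Since $\ln N=O(m\ln\Lambda+\Lambda/\ln\Lambda)$, the time bound follows. Correctness rests on three lemmas. The first adapts the conditioning argument of [4], [7].

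**Lemma 1.** *Given $Z$ and the true items outside $Z$, the items in $Z$ are independent. Each has the original law conditioned on $\bar c-\bar u\cdot\bar a<0$.*

*Proof.* For a fixed set $Z_0$, delete the terms indexed by $Z_0$ from $F$. Let $u_0$ be the lexicographically smallest minimizer of the resulting function.

The two functions agree near any point at which all deleted reduced profits are negative. For a convex function on a convex set, a local lexicographic minimizer of $(\text{value},u_1,\dots,u_m)$ is a global one. Hence $Z=Z_0$ if and only if $\bar c_j-u_0\cdot\bar a_j<0$ holds exactly for $j\in Z_0$, and then $\bar u=u_0$. Since $u_0$ depends only on items outside $Z_0$, the claim follows. ∎

Condition as in Lemma 1, and assume statements 1 and 4 of Proposition 2. Then $e$ is fixed and $\|e\|_\infty\le3m$. By (4), all spare items lie in $Z$. Given their indices, they are independent with the law of $(c,a)$ conditioned on
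$$c-\bar u\cdot a\in[-H/n,-2/n],\qquad H=8\Lambda^{41}.$$
The density of $a$ under this law is constant and maximal on $\{\bar u\cdot a\ge H/n\}$. Its total variation distance from the uniform law is therefore at most $2mH/(\theta n)$.

By statement 3, whp there are at least $2\Lambda^{41}\ge wM$ spare items. Since $wMmH/n=o(1)$, we may analyze steps 3–5 as if their weights were independent and uniform.

Let $\varphi_i$ be the density of the sum of $i$ uniform variables on $[-\frac12,\frac12]$ and one uniform variable on $[-n^{-2},n^{-2}]$. It is symmetric and unimodal. For $i\ge k/2$, Fourier inversion and the factor $(\sin(\xi/2)/(\xi/2))^i$ give
$$\|\varphi_i\|_\infty\le C/\sqrt k,\qquad\|\varphi_i'\|_\infty\le C/k.\tag{5}$$
Put $\nu_0=\varphi_k^{\otimes m}$.

**Lemma 2.** *Let $\mu$ be the density of one vector generated at a leaf, given the weights of that leaf. Then $\mathbb E\|\mu-\nu_0\|_1\le C\Lambda^{-3}$.*

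*Proof.* Shifting by $e$ changes $\nu_0$ by at most $2\|e\|_1\|\varphi_k\|_\infty\le C\Lambda^{-3}$ in $L^1$. So we may ignore the shift, and then $\mathbb E\mu=\nu_0$.

Put $\eta=\Lambda^{-6}$ and
$$\mathcal T=\{z:\varphi_k(z_i)\ge\eta/\sqrt k\ \text{ for all }i\}.$$
In one coordinate, Chebyshev's inequality bounds the mass beyond $\eta^{-1/3}\sqrt k$ by $\eta^{2/3}$. Within that range, the points of density below $\eta/\sqrt k$ carry mass at most $2\eta^{2/3}$. Thus $\nu_0(\mathcal T^c)\le3\Lambda^{-3}$.

Two independent selections agree in $J$ blocks, where $J\sim\mathrm{Bin}(k,1/M)$ has mean $\Lambda^2$. Let $Y$ be a sum of $J$ centered uniform variables. Conditioning on the shared weights gives
$$\mathbb E\mu(z)^2=\mathbb E_J\prod_{i=1}^m\mathbb E_Y\big[\varphi_{k-J}(z_i-Y)^2\big],\qquad \mathbb E_Y\varphi_{k-J}(z_i-Y)=\varphi_k(z_i).$$
If $J\le2\Lambda^2$, then (5) bounds the variance of $\varphi_{k-J}(z_i-Y)$ by $CJ/k^2\le C/(kM)$. For larger $J$ we use $\varphi_{k-J}\le n^2$ and $\mathbb P(J>2\Lambda^2)\le e^{-\Lambda^2/3}$. For $z\in\mathcal T$, this yields
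$$\frac{\mathbb E\mu(z)^2}{\nu_0(z)^2}\le\Big(1+\frac C{M\eta^2}\Big)^m+e^{-\Lambda^2/3}\Big(\frac{n^2\sqrt k}{\eta}\Big)^m\le1+C\Lambda^{-6}.$$
Hence $\mathbb E|\mu-\nu_0|\le C\Lambda^{-3}\nu_0$ on $\mathcal T$. The complement contributes at most $2\nu_0(\mathcal T^c)$. ∎

**Lemma 3.** *The root list is empty with probability $O(1/\Lambda)$.*

*Proof.* For $\lambda\ge1$, let $\nu_\lambda$ be the law of the sum of two independent uniform points of $[-\sigma_\lambda/2,\sigma_\lambda/2]^m$. Measure the distance between lists by the size of their symmetric difference as multisets. Let $N\epsilon_\lambda$ be the largest, over nodes of level $\lambda$, of the Wasserstein distance between the node's list and $N$ independent samples of $\nu_\lambda$. Lemma 2 gives $\epsilon_0\le C\Lambda^{-3}$. Sibling lists are independent.

*Merging is 2-Lipschitz.* Insert one vector on a side of a matching that has $b$ vectors, the other side having $b'$.

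- If $b<b'$, extend the matching by one uniformly chosen pair.
- If $b\ge b'$, then with probability $b'/(b+1)$ substitute the new vector into a uniformly chosen pair.

In both cases the new matching is uniform, and the output changes by at most two elements. Composing these couplings proves the claim.

*Merging ideal lists.* Let $\tilde\nu$ be $\nu_{\lambda-1}$ averaged over the cells of side $\sigma_\lambda$. Each coordinate density of $\nu_{\lambda-1}$ has total variation at most $2/\sigma_{\lambda-1}$. Therefore
$$\|\tilde\nu-\nu_{\lambda-1}\|_1\le2m/R\le2\Lambda^{-3}.$$
The law $\tilde\nu$ is symmetric and charges at most $(4kR)^m$ cells.

Merge two independent lists of $N$ samples of $\tilde\nu$. Given the cells and the matching, the output vectors are independent with law $\nu_\lambda$. Let $\pi_z$ be the probability of cell $z$, and let $N_z,N'_z$ be the cell counts. The expected number of missing outputs is
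$$\tfrac12\sum_z\mathbb E|N_z-N'_{-z}|\le\tfrac12\sum_z\sqrt{2N\pi_z}\le\sqrt{N(4kR)^m}=N\Lambda^{-3}.$$

Combining these facts,
$$\epsilon_\lambda\le4(\epsilon_{\lambda-1}+2\Lambda^{-3})+\Lambda^{-3}.$$
Since $4^L\le4\Lambda^2$, we obtain $\epsilon_L=O(1/\Lambda)$. An empty list is at distance $N$ from any list of $N$ samples, so its probability is at most $\epsilon_L$. ∎

We can now finish the proof. A root vector has sup norm at most $\sigma_L\le n^{-2}$, and it contains noise of sup norm at most $2\Lambda n^{-2}$. Its set $S$ of $w$ distinct items therefore satisfies
$$\Big\|\sum_{j\in S}\big(a_j-\tfrac12\mathbf 1\big)-e\Big\|_\infty\le\frac1{2n}.$$
By the definition of $e$, we get $s(x)\in[1/n,2/n]^m$.

Apply (1) with $u=\bar u$. The items of $S$ contribute at most $8w\Lambda^{41}/n\le16\Lambda^{63}/n$. Any other item with $x_j\ne1[r_j>0]$ has $|\bar r_j|\le1/n$ and $|r_j|\le2/n$. There are at most $20\Lambda^2$ such items, by Proposition 2. Finally, $\bar u\cdot s(x)\le2/n$. The total is at most $\Lambda^{64}/n$. ∎

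## Appendix C: Proof of Theorem 2

*Construction.* Draw an instance of Problem 1, and compute $\bar u$ and $\mathcal P$. Let $j_0$ be the first regular item with $\bar r_j>3G/n$.

Give up if $j_0$ does not exist, if $|\mathcal P|>60G$, or if $\mathcal P$ contains an irregular item. This has probability $o(1)$. Indeed, Proposition 2 applies with $H=3G$, and any item with $(3+\theta)/4\le c_j\le1-3\delta$ is a candidate for $j_0$.

Index the rows of $W$ by pairs $(i,g)$ with $i\le m$ and $g\le t$. Represent its entries in $\{0,\dots,q-1\}$. With independent uniform variables $U_{il}\in[0,1)$, define
$$\omega_{il}=\sum_{g=1}^tW_{(i,g),l}\,q^{-g}+q^{-t}U_{il}.$$
The columns $\omega_1,\dots,\omega_K$ are independent and uniform on $[0,1)^m$. Assign distinct indices $l(j)\ge2$ to the pivots, and put
$$\tau=\beta n\mathbf 1-\sum_{j\notin\mathcal P\cup\{j_0\},\ \bar r_j>0}a_j .$$
Move the weights of the pivots and of $j_0$ within their own cubes so that, coordinatewise,
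$$a_j\equiv\delta\,\omega_{l(j)}\quad(j\in\mathcal P),\qquad a_{j_0}\equiv\delta\,\omega_1+\tau\pmod\delta .\tag{6}$$
For each of these items, keep $h_j$ and reset $c_j=h_j+u^*\cdot f_j$. Call the solver on the new instance.

*Distribution.* The set $\mathcal P\cup\{j_0\}$ and the decision to give up depend only on the coarse items. Condition on all pairs $(h_j,\bar a_j)$ and on the untouched weights. The new fine parts are then independent and uniform, as the old ones were by Remark 1.

If we leave the instance unchanged when giving up, the new instance thus has exactly the law of Problem 1. It has the same coarse items, and hence the same $\bar u$, $\mathcal P$ and $j_0$. Proposition 2 and Theorem 1 apply to it.

*Decoding.* With probability at least $\varepsilon-o(1)$, the solver returns a feasible $x$ with
$$D(\bar u)-c\cdot x\le(\Lambda^{64}+G)/n\le2G/n .$$
Outside $\mathcal P$ we have $|r_j|>2G/n$, and $r_j$ has the sign of $\bar r_j$. So (1) forces $x_j=1[\bar r_j>0]$ there. In particular, $x_{j_0}=1$. Identity (1) also gives
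$$0\le\frac{s_i(x)}\delta\le\frac{4mG}{\theta n\delta}\le n^{-1/8}\le q^{-t}.$$

Set $y_1=1$ and $y_{l(j)}=x_j$ for $j\in\mathcal P$. Set the other coordinates of $y$ to zero. Since
$$a_{j_0}+\sum_{j\in\mathcal P}x_ja_j=\tau-s(x),$$
relation (6) yields
$$\sum_ly_l\,\omega_{il}\equiv-s_i(x)/\delta\pmod1 .$$
Multiply this congruence by $q^{g-1}$. Modulo $1$, the number $q^{g-1}\omega_{il}$ equals $(W_{(i,g),l}+\zeta_{igl})/q$ for some $\zeta_{igl}\in[0,1)$. Therefore
$$(Wy)_{(i,g)}\equiv-q^gs_i(x)/\delta-\sum_ly_l\,\zeta_{igl}\pmod q .$$
The right side is thus an integer, and its absolute value is at most $K+1$. Taking it as $v_{(i,g)}$ completes the proof. ∎

## Appendix D: Proof of Theorem 3

For each large $n$, take $G=\Lambda^p$, a prime $q\in[\Lambda^{p+2},2\Lambda^{p+2}]$, and $t=\lfloor\ln n/(8\ln q)\rfloor$. The bound on $m$ gives $\Lambda^{p+2}\le n^{1/10}$. Hence $t\ge1$ and Theorem 2 applies. Moreover,
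$$d(n):=mt=\Theta_p(\Lambda/\ln\Lambda),\qquad d(n)\le\Lambda .$$

Given a large dimension $d$, choose the least $n$ with $d(n)\ge d$. By admissibility, $d=\Theta_p(\Lambda/\ln\Lambda)$. In particular $\Lambda\le d^2$, so $K$ and $q$ are polynomial in $d$.

Let $[W_1\,|\,W_2]$ be a uniform matrix over $\mathbb Z_q$ with $d$ rows, where $W_1$ has $K$ columns and $W_2$ is square. With probability at least $1/4$, the matrix $W_2$ is invertible. In that case $W=W_2^{-1}W_1$ is uniform. Append $d(n)-d$ uniform rows to $W$, apply Theorem 2, and keep the first $d$ coordinates of $v$. Then
$$W_1y-W_2v\equiv0\pmod q,\qquad 0<\|(y,-v)\|_2\le B:=2K\sqrt d .$$
We have solved $\mathrm{SIS}_{q,K+d,B}$ with probability at least $\varepsilon/5$.

Since $q\ge Bd$, Proposition 1 applies, with an approximation factor at most $d^{2p+2}$. If the solver takes time $T(n)$, we obtain an algorithm for $\mathrm{SIVP}_{d^{2p+2}}$ whose running time is
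$$T(n)+n^{O(1)}$$
times a polynomial in the input length.

For statement 1, choose $\kappa$ small enough that $T(n)\le2^{\kappa_{2p+2}d/2}$. Choose $C$ large enough that $m\ge C\ln\ln n$ forces the term $n^{O(1)}$ below the same bound. This contradicts Assumption 1.

For statement 2, the condition $m\ge n^\eta$ makes $n$ polynomial in $d$. The whole reduction then runs in polynomial time. ∎
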